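\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\sL}{\mathsf L}

\begin{document}
\title[Inviscid resistive isentropic MHD between conducting walls]{Global well-posedness of the inviscid resistive isentropic compressible MHD system between conducting walls}
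\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an isentropic compressible fluid whose only dissipation is magnetic diffusion, confined between two smooth perfectly conducting walls. The background is an arbitrary current-free magnetic field whose lines run transversally from one wall to the other. We prove that small smooth perturbations exist globally and decay, at an algebraic rate proportional to their regularity, unless all field lines are straight and perpendicular to both walls. This exception occurs only for parallel planes, coaxial cylinders and concentric spheres, and there asymptotic stability fails. No Diophantine condition, symmetry, heat conduction or damping is assumed. The main observation is that the only motions not seen by the resistivity are sound waves along the field lines, and that these cannot survive a bend of the lines or an oblique reflection. High order derivatives are controlled by writing the solenoidal part of the Lorentz force as a Lie derivative along the background field.
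\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{sec1}

An electrically conducting isentropic gas is described by the compressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD0}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)-\mu\Delta u-(\mu+\lambda)\nabla\dv u+\nabla p=\curl H\times H,\\
&\partial_tH+\curl(\nu\curl H-u\times H)=0,\qquad \dv H=0.
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$ and $H$ are the density, the velocity and the magnetic field, $\mu,\lambda$ are the viscosities, and $\nu$ is the resistivity. The pressure $p=p(\rho)$ is smooth, with $p'>0$ on $(0,\infty)$.

When viscosity and resistivity are both present, small perturbations of a constant state are global by Kawashima's theory \cite{Kawashima}. When only viscosity is present, a background field can compensate for the missing diffusion. See Lin--Zhang \cite{LinZhang} in the whole space, Tan--Wang \cite{TanWang} in a slab, and Chen--Zhang--Zhou \cite{CZZ} and Wu--Zhai \cite{WuZhai} on the torus. In \cite{CZZ,WuZhai} the background is a constant vector $w$ obeying the Diophantine condition
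\begin{equation}\label{Dio}
|w\cdot k|\geq c|k|^{-r}\qquad\text{for all }k\in\mathbb Z^3\setminus\{0\}.
\end{equation}
The same condition is used in \cite{QWXZ}, where viscosity is replaced by velocity damping. For viscous compressible flows it has recently been removed under a symmetry assumption \cite{LLWX} and in two dimensions \cite{QSWX}.

Much less is known in the inviscid resistive case $\mu=\lambda=0<\nu$. If $H=0$, the system is the compressible Euler system, whose small solutions break down \cite{Lax,Sideris}. For incompressible fluids, global solutions were obtained in \cite{ZhouZhu,WeiZhang,CZZ} on the torus and by Wang--Xin \cite{WX1} for free interfaces. For compressible fluids, Wang--Xin \cite{WX2} treated a flat periodic strip with a uniform non-horizontal field, and Wu--Xu--Zhai \cite{WXZ} treated $\mathbb T^3$ under \eqref{Dio}. Both works use heat conduction to damp the sound waves. The isentropic problem on $\mathbb T^3$, left open in \cite{WXZ}, was solved by Li--Qiao \cite{LQ}. They found that the derivatives of the density perpendicular to $w$ are dissipated, and they used \eqref{Dio} to recover the density from these derivatives.

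The vectors satisfying \eqref{Dio} have full measure, but they form a set with empty interior. The restriction cannot simply be dropped: if $w\in\mathbb Q^3$, periodic plane sound waves travelling along $w$ do not feel the field, and they steepen into shocks. This leaves open whether resistivity alone can prevent shocks in a way that survives a small change of the field or of the container. To our knowledge, no such result is available for a domain with boundary, even a flat strip, or for a nonconstant background. We answer this question for all fields that cross the container transversally.

Let $\Lambda\subset\mathbb R^3$ be a discrete subgroup, possibly $\{0\}$. Let $\Omega\subset\mathbb R^3/\Lambda$ be a connected open set with compact closure, smooth boundary and outer unit normal $n$. Let $w\in C^\infty(\overline\Omega)$ satisfy $\dv w=0$ and $\curl w=0$, so that $(\rho,u,H)=(1,0,w)$ is an equilibrium. We assume:
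\begin{itemize}
\item[(T)] $w\cdot n\neq0$ on $\partial\Omega$, and every integral curve of $w$ reaches $\partial\Omega$ in finite time in both directions.
\end{itemize}
The boundary then consists of two walls, $\Gamma_0=\{w\cdot n<0\}$ and $\Gamma_1=\{w\cdot n>0\}$. We call $(\Omega,w)$ \emph{exceptional} if every field line is a straight segment perpendicular to both walls, that is,
\begin{equation}\label{exc}
(w\cdot\nabla w)\times w=0\ \text{ in }\Omega\qquad\text{and}\qquad w\times n=0\ \text{ on }\partial\Omega.
\end{equation}
With $h:=H-w$, the problem for impermeable, perfectly conducting walls reads
\begin{equation}\label{MHD}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla p=j\times(w+h),&&j:=\curl h,\\
&\partial_th+\curl E=0,&&E:=\nu j-u\times(w+h),\\
&u\cdot n=0,\quad E\times n=0\quad\text{on }\partial\Omega,\\
&(\rho,u,h)|_{t=0}=(\rho_0,u_0,h_0).
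\end{aligned}\right.
\end{equation}

Let $\mathcal H$ be the space of $L^2$ vector fields orthogonal to all smooth curl-free fields on $\overline\Omega$. Its elements are divergence free, tangent to the walls, and carry no flux. We call a datum $(\rho_0,u_0,h_0)\in C^\infty(\overline\Omega)$ \emph{admissible} if $\rho_0>0$,
\begin{equation}\label{mean}
\int_\Omega(\rho_0-1)\,dx=0,\qquad h_0\in\mathcal H,
\end{equation}
and the time derivatives at $t=0$, computed from the equations, satisfy the differentiated boundary conditions to all orders. The last requirement holds, for instance, if $(\rho_0-1,u_0,h_0)$ has compact support in $\Omega$. The conditions \eqref{mean} are preserved by \eqref{MHD}, and they single out the limiting equilibrium.

We write $\|\cdot\|_k$ for the norm of $H^k(\Omega)$, $\|\cdot\|=\|\cdot\|_0$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$. The notation $f\lesssim g$ means $f\leq Cg$, with $C$ depending only on $\Omega,w,p,\nu$ and the orders of the norms. Our main result is the following.

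\begin{theorem}\label{main}
There is an absolute integer $N_0$ such that the following holds for every $\nu>0$, every pressure law with $p'>0$, and every pair $(\Omega,w)$ satisfying {\rm(T)}.

(i) Suppose that $(\Omega,w)$ is not exceptional, and let $N\geq N_0$. There are $\varepsilon_0>0$ and $C>0$ such that, for every admissible datum with
\[
\varepsilon:=\|(\rho_0-1,u_0,h_0)\|_{2N}\leq\varepsilon_0,
\]
problem \eqref{MHD} has a unique solution in $C^\infty([0,\infty)\times\overline\Omega)$. For all $t\geq0$, it satisfies
\[
\|(\rho-1,u,h)(t)\|_{\lfloor N/2\rfloor}\leq C\varepsilon(1+t)^{-3N/N_0},\qquad
\|(\rho-1,u,h)(t)\|_{N}\leq C\varepsilon(1+t)^{1/2}.
\]

(ii) Suppose that $(\Omega,w)$ is exceptional. Then the walls are parallel planes, coaxial circular cylinders or concentric spheres. There are nonzero admissible data, arbitrarily small in any Sobolev norm, whose solutions conserve their energy for as long as they remain smooth. If the walls are planes and $p''(1)+2p'(1)\neq0$, these solutions blow up in finite time.
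\end{theorem}

Thus, under (T), the equilibrium is asymptotically stable if and only if it is not exceptional. For a constant field this takes a simple form.

\begin{corollary}\label{channel}
Let $\Omega=\{(x',x_3)\in\mathbb T^2\times\mathbb R:\ b_0(x')<x_3<b_1(x')\}$, where $b_0<b_1$ are smooth. Let $w\in\mathbb R^3$ satisfy $w\cdot(-\nabla b_i,1)>0$ on $\mathbb T^2$ for $i=0,1$. Then the conclusion of Theorem \ref{main}(i) holds, unless $b_0$ and $b_1$ are both constant and $w$ is vertical.
\end{corollary}

\begin{remark}
In the flat strip of \cite{WX2}, heat conduction is therefore unnecessary as soon as the field is tilted. For a vertical field, shocks form from small isentropic data, but an arbitrarily small bump on one wall restores global existence for small enough data. The stable configurations form an open set, in contrast with \eqref{Dio}, and the regularity required does not depend on the field.
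\end{remark}

\begin{remark}
The walls need not be nearly flat and $w$ need not be nearly constant. Theorem \ref{main}(i) applies to the spiral field $(e_r+\alpha e_\theta)/r+\beta e_3$, $(\alpha,\beta)\neq0$, between periodic coaxial cylinders. It also applies to $w=x/|x|^3$ between two strictly star-shaped surfaces, unless both are spheres centered at the origin. We do not treat unbounded domains or fields that are tangent to a wall somewhere. In the cylindrical and spherical exceptional cases, we do not decide whether the undamped solutions blow up.
\end{remark}

We now explain the proof. After a normalization, the linearization of \eqref{MHD} is
\begin{equation}\label{lin}
\partial_tq+\dv u=0,\qquad \partial_tu+\nabla q=j\times w,\qquad \partial_th+\curl(j-u\times w)=0,
\end{equation}
where $q$ is the enthalpy. Its energy identity dissipates only $\|j\|^2$. Suppose that $j$ vanishes. Then $u$ vanishes on the walls and is parallel to $w$ in $\Omega$. Hence $w\times\nabla q=0$, which is the mechanism found in \cite{LQ}. What remains is a sound wave on each field line. Comparing neighboring lines, we find
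\[
\partial_t^2q\;(w\cdot\nabla w)\times w=0\ \text{ in }\Omega,\qquad \partial_t^2q\;w\times n=0\ \text{ on }\partial\Omega.
\]
Unless \eqref{exc} holds, $\partial_t^2q$ vanishes somewhere. This information spreads along the field lines by the wave equation, and across them along the walls. Lemma \ref{obs} makes the argument quantitative, with a loss of finitely many derivatives.

To use an estimate with loss, we need a bound on a high norm whose growth in time does not worsen with the order $N$. Time derivatives commute with the problem and control the acoustic part. Spatial derivatives do not, because the walls and the field are curved. Let $v=\PP u$ be the solenoidal part of $u$. The dissipation controls $v$ only with a loss, $\|v\|_{N-1}\lesssim\|j\|_N$ up to better terms. A commutator of the natural size $\|v\|_{N-1}\|j\|_N$ is therefore as large as the dissipation itself. We avoid such terms by proving that
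\[
\PP(j\times w)=\sL g,\qquad \curl g=j,\qquad \|g\|_{k+1}\lesssim\|j\|_k,
\]
where $\sL$ is the Lie derivative along $w$ (Lemma \ref{Lie}). Ohm's law, tested against tangential derivatives of $g$, then leaves only commutators of size $\|j\|_{N-1}\|j\|_N$. The remaining derivatives are damped because $w$ is transversal, a mechanism that we take from Wang--Xin \cite{WX1,WX2}. As a result, the high energy grows at most linearly. Combining a slowly growing high norm with a decaying low norm is the two-tier method of Guo--Tice \cite{GuoTice}. The passage from weak observability to algebraic decay goes back to Russell \cite{Russell}.

Section \ref{sec2} contains the geometric and elliptic tools. The a priori estimates are derived in Section \ref{sec3}, and Theorem \ref{main} is proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

Rescaling $t$, $x$, $u$ and $H$, we may assume that $\nu=1$ and $p'(1)=1$. Set
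\[
q:=\int_1^\rho\frac{p'(s)}{s}\,ds,\qquad \kappa:=\frac1{p'(\rho)},\qquad U:=(q,u,h),\qquad
\tn{f}_k^2:=\sum_{i=0}^k\|\partial_t^if\|_{k-i}^2 .
\]
The first two equations of \eqref{MHD} become
\begin{equation}\label{Euler}
\kappa(\partial_tq+u\cdot\nabla q)+\dv u=0,\qquad
\partial_tu+u\cdot\nabla u+\nabla q=\rho^{-1}j\times(w+h).
\end{equation}

By (T), the transit time $\tau(\xi)$ of the field line starting at $\xi\in\Gamma_0$ is smooth. Following this line for the time $\zeta\tau(\xi)$ defines a diffeomorphism from $\Gamma_0\times[0,1]$ onto $\overline\Omega$, which provides coordinates $(\xi,\zeta)$. In particular, $w\neq0$ and both walls are connected. Put
\[
Z:=\partial_\zeta=\tau\,w\cdot\nabla .
\]
Choose finitely many vector fields $X_l$ spanning the tangent planes of $\Gamma_0$, and extend them independently of $\zeta$. They commute with $Z$ and are tangent to both walls. These fields act on vectors through their Cartesian components, and $X^\alpha$ denotes a word of length $|\alpha|$ in the $X_l$.

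Let $\cP_k$ be the class of operators $\sum_{|\alpha|\leq k}c_\alpha X^\alpha$ with smooth, possibly matrix valued, coefficients. Integration by parts in $X_l$ produces no boundary term, so
\begin{equation}\label{dual}
|\langle f,Qg\rangle|\lesssim\|f\|_a\|g\|_b\qquad\text{for }Q\in\cP_{a+b}.
\end{equation}
We write $O(Xf,g,\dots)$ for a linear combination of the $X_lf$, $g,\dots$ with fixed smooth coefficients. Since $\nabla=\nabla\zeta\,Z+O(X)$, we have
\begin{equation}\label{curlZ}
\curl f=\nabla\zeta\times Zf+O(Xf),\qquad
|\nabla\zeta|^2Zf=-\nabla\zeta\times\curl f+O(Xf)\quad\text{if }\dv f=0.
\end{equation}

Let $\PP$ be the Leray projector onto divergence free fields tangent to $\partial\Omega$. The next lemma collects classical facts; see \cite{Schwarz}, \cite{ADN} and \cite[Section 6.7]{GT}.

\begin{lemma}\label{ell}
Let $k\geq0$.

(a) If $f\times n=0$ on $\partial\Omega$, then $\|f\|_{k+1}\lesssim\|\dv f\|_k+\|\curl f\|_k+\|f\|$. If $h\in\mathcal H$, then $\|h\|_{k+1}\lesssim\|\curl h\|_k$.

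(b) $\PP$ is bounded on $H^k$, and $\|\nabla\pi\|_{k+1}\lesssim\|\Delta\pi\|_k+\|\partial_n\pi\|_{H^{k+1/2}(\partial\Omega)}$.

(c) Since $w\cdot n\neq0$, for every smooth $f$ the oblique derivative problem $\Delta\Pi=\Pi$ in $\Omega$, $w\cdot\nabla\Pi=f$ on $\partial\Omega$, has a unique smooth solution, and $\|\Pi\|_{k+2}\lesssim\|f\|_{H^{k+1/2}(\partial\Omega)}$.
\end{lemma}

We also need two estimates along field lines. Put $\ell:=\max_{\overline\Omega}\tau|w|$.

\begin{lemma}\label{lines}
Let $A$ be a fixed smooth coefficient on $\overline\Omega$, and let $k\geq0$.

(a) If $Zf=Af+g$, then $\|f\|_k\lesssim\|g\|_k+\|f\|_{H^k(\Gamma_0)}$.

(b) Let $S$ be a disc in $\Gamma_0$ or $\Gamma_0$ itself, and let $\zeta_0\in[0,1]$. Let $I$ be a time interval, and let $I'$ be obtained by shortening $I$ by $\ell$ at each end. If
\[
Z^2Y+AZY-\tau^2|w|^2\partial_t^2Y=g\qquad\text{on }I\times S\times(0,1),
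\]
then
\[
\|Y\|_{H^k(I'\times S\times(0,1))}\lesssim\|g\|_{H^k(I\times S\times(0,1))}+\big\|(Y,\partial_tY,ZY)|_{\zeta=\zeta_0}\big\|_{H^k(I\times S)}.
\]
\end{lemma}

\begin{proof}
Regard $\zeta$ as the evolution variable and $\xi$ as a parameter. Then (a) is Gronwall's inequality. In (b), the triple $(Y,\tau|w|\partial_tY,ZY)$ solves a symmetric hyperbolic system in $(\zeta,t)$ with speeds at most $\ell$. The energy estimate on the domain of determinacy bounds its derivatives in $(t,\xi)$, and the derivatives in $\zeta$ are read from the equation.
\end{proof}

For a vector field $g$, define
\begin{equation}\label{defL}
\sL g:=\curl g\times w+\nabla(w\cdot g)=w\cdot\nabla g+(\nabla w)g,
\end{equation}
where $((\nabla w)g)_i=\sum_l(\partial_iw_l)g_l$. This is the Lie derivative along $w$ of the one-form associated with $g$. The following representation is the key to the high order estimates.

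\begin{lemma}\label{Lie}
Let $h\in\mathcal H$ be smooth and $j=\curl h$. There is a smooth vector field $g$ such that
\[
\PP(j\times w)=\sL g,\qquad \curl g=j,\qquad \|g\|_{k+1}\lesssim\|j\|_k\quad\text{for all }k\geq0.
\]
\end{lemma}

\begin{proof}
By \eqref{defL} and Lemma \ref{ell}, $\PP(j\times w)=\sL h-\nabla\pi$ for a function $\pi$ with $\|\pi\|_{k+1}\lesssim\|j\|_k$. Since $\dv h=0$, the function $\Delta\pi=\dv\sL h$ contains only $h$ and $\nabla h$. Hence $\|\Delta\pi\|_k\lesssim\|j\|_k$.

Let $\Pi_1$ solve $\Delta\Pi_1=\Pi_1$ with $w\cdot\nabla\Pi_1=\pi$ on $\partial\Omega$. Then $\|\Pi_1\|_{k+2}\lesssim\|j\|_k$. The function $\varrho:=\pi-w\cdot\nabla\Pi_1$ vanishes on $\partial\Omega$, and, as $\Delta w=0$,
\[
\Delta\varrho=\Delta\pi-w\cdot\nabla\Pi_1-2\nabla w:\nabla^2\Pi_1 .
\]
The estimate for the Dirichlet problem gives $\|\varrho\|_{k+2}\lesssim\|j\|_k$. Next, solve $w\cdot\nabla\Pi_2=\varrho$ with $\Pi_2=0$ on $\Gamma_0$. By Lemma \ref{lines}(a), $\|\Pi_2\|_{k+2}\lesssim\|j\|_k$.

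Set $g:=h-\nabla(\Pi_1+\Pi_2)$. Since $\sL\nabla\Pi=\nabla(w\cdot\nabla\Pi)$ for every function $\Pi$, we obtain $\sL g=\sL h-\nabla\pi$.
\end{proof}

Products are estimated by placing the factor with fewer derivatives in $L^\infty$:
\begin{equation}\label{prod}
\tn{fg}_k\lesssim\tn{f}_{\lfloor k/2\rfloor+2}\tn{g}_k+\tn{f}_k\tn{g}_{\lfloor k/2\rfloor+2}.
\end{equation}
Commutators and compositions with smooth functions are handled in the same way. Finally, we record the local theory.

\begin{lemma}\label{local}
Let $N\geq6$. Every admissible datum generates a unique smooth solution of \eqref{MHD} on a maximal interval $[0,T^*)$. If $T^*<\infty$, then either $\tn{U}_N$ is unbounded on $[0,T^*)$ or $\rho$ leaves every compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
This is the usual iteration, which we recall. Let $\bar U$ be smooth, with $\bar u\cdot n=0$ and with the Taylor series at $t=0$ dictated by the equations. Put $\bar F=\bar u\times(w+\bar h)$. First solve
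\[
\partial_th+\curl(j-\bar F)=0,\qquad (j-\bar F)\times n=0\ \text{ on }\partial\Omega,
\]
which is a variational parabolic problem in $\mathcal H$. The energy estimates for the $\partial_t^ih$, together with Lemma \ref{ell}(a) applied to $\partial_t^i(j-\bar F)$, give
\[
\tn{h(t)}_k^2+\int_0^t\tn{j}_k^2\,ds\lesssim\tn{h(0)}_k^2+\int_0^t\tn{\bar F}_k^2\,ds .
\]
Then solve \eqref{Euler} with $u\cdot n=0$, with the coefficients frozen at $\bar U$ and with the force $f=\bar\rho^{-1}j\times(w+\bar h)$. This is the linearized Euler system in a bounded domain. It has a smooth solution, which for $k\geq6$ obeys the standard estimate (see \cite{Schochet,Gues})
\[
\tn{(q,u)(t)}_k\leq C'\big(\tn{(q,u)(0)}_k+\tn{f(t)}_{k-1}\big)+C''\int_0^t\big(\tn{(q,u)}_k+\tn f_k\big)\,ds .
\]
Here $C'$ depends on $\sup\tn{\bar U}_{k-1}$, $C''$ depends on $\sup\tn{\bar U}_k$, and both depend on the bounds for $\bar\rho$.

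Neither step loses derivatives. Therefore, on an interval depending only on $\tn{U(0)}_N$ and the bounds for $\rho_0$, the iterates are bounded in $\tn{\cdot}_N$ and contract in $L^2$. The same $L^2$ estimate gives uniqueness. For $k>N$ the estimates are linear in the norms of order $k$, by \eqref{prod}, so the limit is smooth on the same interval. The continuation criterion follows by restarting.
\end{proof}

\section{A Priori Estimates}\label{sec3}

Throughout this section, $U$ is a smooth solution on $[0,T]$ with admissible data, and $N\geq16$. Set
\[
K:=\lfloor N/2\rfloor+3,\qquad \eta:=\tn U_K,\qquad \cE:=\tn U_N^2,\qquad \cD:=\tn j_N^2 .
\]
We assume that
\begin{equation}\label{small}
\eta(t)\leq\eta_0\qquad\text{on }[0,T],
\end{equation}
where $\eta_0\leq1$ is a small constant, independent of $T$. In particular, $\frac12\leq\rho\leq\frac32$. We write the system as
\begin{equation}\label{MHD2}
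\left\{
\begin{aligned}
&\partial_tq+\dv u=R_1,\qquad \textstyle\int_\Omega q\,dx=\int_\Omega R_0\,dx,\\
&\partial_tu+\nabla q=j\times w+R_2,\\
&\partial_th+\curl E=0,\qquad E=j-u\times w-R_3,
\end{aligned}\right.
\end{equation}
where
\begin{gather*}
R_0:=q-(\rho-1),\qquad R_1:=(1-\kappa)\partial_tq-\kappa u\cdot\nabla q,\qquad R_3:=u\times h,\\
R_2:=F-u\cdot\nabla u,\qquad F:=j\times\big(\rho^{-1}(w+h)-w\big).
\end{gather*}
All these terms are at least quadratic. By \eqref{prod},
\begin{equation}\label{NL}
\tn{(R_1,R_2)}_{N-1}+\tn{R_3}_N\lesssim\eta\sqrt\cE,\qquad \tn F_N\lesssim\eta(\sqrt\cE+\sqrt\cD).
\end{equation}

We begin with the time derivatives. Define
\[
\cT:=\sum_{k=0}^N\int_\Omega\big(\kappa|\partial_t^kq|^2+|\partial_t^ku|^2+|\partial_t^kh|^2\big)dx,\qquad
\cD_0:=\sum_{k=0}^N\|\partial_t^kj\|^2 .
\]

\begin{lemma}\label{time}
It holds that $\frac{d}{dt}\cT+2\cD_0\leq C\eta(\cE+\cD)$.
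\end{lemma}

\begin{proof}
Apply $\partial_t^k$ to \eqref{Euler} and to the induction equation, and test with $\partial_t^kU$. The boundary conditions are preserved by $\partial_t^k$, so the terms containing $\dv\partial_t^ku$ and $\nabla\partial_t^kq$ cancel. Moreover,
\[
\langle\partial_t^{k+1}h,\partial_t^kh\rangle=-\langle\partial_t^kE,\partial_t^kj\rangle
=-\|\partial_t^kj\|^2-\langle\partial_t^kj\times w,\partial_t^ku\rangle+\langle\partial_t^kR_3,\partial_t^kj\rangle .
\]
The middle term on the right cancels the linear Lorentz force. The transport terms, the derivatives of $\kappa$ and the commutators contribute $O(\eta\cE)$. By \eqref{NL}, the terms with $F$ and $R_3$ contribute $O(\eta\cE+\eta\sqrt{\cE\cD})$.
\end{proof}

Next, we decompose
\[
u=v+\nabla\psi,\qquad v:=\PP u,\qquad\text{and set}\quad z:=\PP(j\times w).
\]
Note that $\|z\|_k\lesssim\|j\|_k$. Everything except the purely spatial derivatives of $v$ and $j$ is controlled by $\cD_0$ and
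\[
\cG:=\cT+\tn j_{N-1}^2+\eta^2\cE .
\]

\begin{lemma}\label{elliptic}
It holds that
\begin{gather}
\tn{(q,\nabla\psi,h)}_N^2+\tn{\partial_tu}_{N-1}^2\lesssim\cG,\label{good}\\
\cE\lesssim\|v\|_N^2+\cG,\qquad \cD\lesssim\|j\|_N^2+\cD_0+\cG.\label{ED}
\end{gather}
\end{lemma}

\begin{proof}
The bound for $h$ follows from Lemma \ref{ell}(a) and $\|\partial_t^Nh\|^2\leq\cT$. From \eqref{MHD2},
\begin{gather*}
\partial_tv=z+\PP R_2,\qquad \nabla q=-\nabla\partial_t\psi+(1-\PP)(j\times w+R_2),\\
\Delta\psi=R_1-\partial_tq,\qquad \partial_n\psi=0 .
\end{gather*}
The first identity and \eqref{NL} give $\tn{\partial_tv}_{N-1}^2\lesssim\cG$. The others give, for $a\geq1$ and $k+a\leq N$,
\[
\|\partial_t^k(q,\nabla\psi)\|_a\lesssim\|\partial_t^{k+1}(q,\nabla\psi)\|_{a-1}+\sqrt\cG .
\]
For $a=0$ the left side is bounded by $C\sqrt\cT$. Induction on $a$ proves \eqref{good}, and hence the first estimate in \eqref{ED}.

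Now let $1\leq k\leq N-1$. Apply Lemma \ref{ell}(a) to $\partial_t^kE$, using $\curl E=-\partial_th$ and $\dv E=-\dv(u\times w+R_3)$. We find
\[
\|\partial_t^kj\|_{N-k}\lesssim\|\partial_t^{k+1}h\|_{N-k-1}+\|\partial_t^k(u,R_3)\|_{N-k}+\|\partial_t^kj\|\lesssim\sqrt\cG .
\]
The cases $k=0$ and $k=N$ account for the other two terms in the bound for $\cD$.
\end{proof}

We now derive the equations used to estimate $v$. Projecting the momentum equation gives
\begin{equation}\label{veq}
\partial_tv+u\cdot\nabla v=z+R_4,\qquad \|R_4\|_N\lesssim\eta(\sqrt\cE+\sqrt\cD).
\end{equation}
Indeed,
\[
R_4=\PP F-\PP(u\cdot\nabla\nabla\psi)+(1-\PP)(u\cdot\nabla v).
\]
In the second term, $u\cdot\nabla\nabla\psi$ differs from $-(\nabla u)\nabla\psi$ by a gradient. The third term is the gradient of a function with Laplacian $\sum_{i,l}\partial_iu_l\,\partial_lv_i$ and normal derivative $-v\cdot(u\cdot\nabla n)$. The bound for $R_4$ thus follows from Lemma \ref{ell}(b), \eqref{prod} and \eqref{NL}.

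Ohm's law takes the form
\begin{equation}\label{Ohm}
v\times w=j-E-G,\qquad G:=\nabla\psi\times w+R_3,\qquad \|G\|_N^2\lesssim\cG .
\end{equation}
Set $y:=w\cdot\nabla v-v\cdot\nabla w=\curl(v\times w)$. The curl of \eqref{Ohm} is
\begin{equation}\label{yeq}
y=\curl j+G',\qquad G':=\partial_th-\curl G,\qquad \|G'\|_{N-1}^2\lesssim\cG .
\end{equation}
On the walls, \eqref{Ohm} gives $(w\cdot n)v=-(j-G)\times n$. Hence Lemma \ref{lines}(a) yields
\begin{equation}\label{vloss}
\|v\|_{N-1}\lesssim\|j\|_N+\sqrt\cG .
\end{equation}

For $0\leq i\leq N$, put
\[
[f]_i^2:=\sum_{|\alpha|\leq N-i}\|X^\alpha Z^if\|^2,\qquad S_i:=[j]_i^2+[z]_i^2 .
\]
The sum $\sum_i[f]_i^2$ is equivalent to $\|f\|_N^2$. The error terms in the next two lemmas are bounded by
\[
\cN:=\cG+\sqrt{\cG\cD}+\eta\big(\cE+\sqrt{\cE\cD}\big).
\]

\begin{lemma}\label{tangential}
Let $V_0:=[v]_0^2$. There is $c>0$ such that $\frac d{dt}V_0+cS_0\leq C\cN$.
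\end{lemma}

\begin{proof}
Let $\cX:=\sum_{|\alpha|\leq N}(X^\alpha)^*X^\alpha$, where the star denotes the adjoint in $L^2(\Omega)$. Since $u\cdot n=0$, equation \eqref{veq} gives
\begin{equation}\label{t1}
\frac12\frac d{dt}V_0\leq\langle\cX z,v\rangle+C\cN .
\end{equation}

The operator $\cX$ is scalar. Modulo $\cP_{2N-1}$, it is a polynomial in the $X_l$ with constant coefficients. Its commutators with $Z$ and with smooth matrices therefore lie in $\cP_{2N-1}$, and
\begin{equation}\label{t2}
[\partial_i,\cX]=\sum_lQ_{il}\partial_l+Q_i,\qquad Q_{il},Q_i\in\cP_{2N-1}.
\end{equation}
Since $\sL=\tau^{-1}Z+\nabla w$, we have $[\cX,\sL]=QZ+Q'$ with $Q,Q'\in\cP_{2N-1}$. Also, $QZ-\sL(\tau Q)\in\cP_{2N-1}$. Consequently,
\[
\cX\sL=\sL(\cX+\tilde Q)+\hat Q,\qquad \tilde Q,\hat Q\in\cP_{2N-1}.
\]
Write $z=\sL g$ as in Lemma \ref{Lie}, and set $\phi:=(\cX+\tilde Q)g$. Then
\[
\langle\cX z,v\rangle=\langle v,\sL\phi\rangle+\langle v,\hat Qg\rangle,\qquad
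\|g\|_N\lesssim\sqrt\cG,\qquad \|g\|_{N+1}\lesssim\sqrt\cD .
\]
By \eqref{dual} and \eqref{vloss}, $|\langle v,\hat Qg\rangle|\lesssim\|v\|_{N-1}\|g\|_N\lesssim\cN$.

For the main term, use \eqref{defL}, the orthogonality of $v$ to gradients, \eqref{Ohm} and $E\times n=0$. No boundary condition on $\phi$ is needed, and we obtain
\[
\langle v,\sL\phi\rangle=-\langle v\times w,\curl\phi\rangle
=-\langle j,\curl\phi\rangle+\langle G,\curl\phi\rangle-\langle\partial_th,\phi\rangle .
\]
By \eqref{t2} and $\curl g=j$, the field $\curl\phi-\cX j$ is a sum of operators in $\cP_{2N-1}$ applied to $g$ and $\nabla g$. Thus \eqref{dual} gives
\begin{align*}
\big|\langle j,\curl\phi\rangle-[j]_0^2\big|&\lesssim\|j\|_N\|g\|_N\lesssim\cN,\\
|\langle G,\curl\phi\rangle|+|\langle\partial_th,\phi\rangle|&\lesssim\big(\|G\|_N+\|\partial_th\|_{N-1}\big)\|g\|_{N+1}\lesssim\cN .
\end{align*}
Inserting these bounds in \eqref{t1}, we arrive at $\frac12\frac d{dt}V_0+[j]_0^2\leq C\cN$.

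It remains to bound $[z]_0$. Write $z=j\times w-\nabla\pi$, with $\|\pi\|_N\lesssim\|j\|_{N-1}$. Since $\langle z,\nabla\cX\pi\rangle=0$, it follows from \eqref{t2} and \eqref{dual} that
\[
[z]_0^2=\langle z,\cX(j\times w)\rangle+\langle z,[\nabla,\cX]\pi\rangle\lesssim[z]_0[j]_0+\|z\|_N\|\pi\|_N .
\]
Hence $[z]_0^2\lesssim[j]_0^2+\cN$, and the lemma follows.
\end{proof}

The derivatives along the field are damped directly.

\begin{lemma}\label{transversal}
For $1\leq i\leq N$, let $V_i:=\sum_{|\alpha|\leq N-i}\|X^\alpha Z^{i-1}y\|^2$. There is $c>0$ such that $\frac d{dt}V_i+cS_i\leq CS_{i-1}+C\cN$.
\end{lemma}

\begin{proof}
Both $j$ and $z$ are divergence free, and $\curl z=\tau^{-1}Zj-j\cdot\nabla w$. By \eqref{curlZ},
\begin{equation}\label{n1}
\begin{aligned}
|\nabla\zeta|^2Zj&=-\nabla\zeta\times\curl j+O(Xj),\\
|\nabla\zeta|^2Zz&=-\tau^{-1}\nabla\zeta\times Zj+O(Xz,j)=-\tau^{-1}\curl j+O(Xj,Xz,j).
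\end{aligned}
\end{equation}
Replace $\curl j$ by $y-G'$ and apply $X^\alpha Z^{i-1}$ with $|\alpha|\leq N-i$. Every term in which a derivative falls on a coefficient is controlled by
\[
\|(j,z)\|_{N-1}+\|y\|_{N-2}+\|G'\|_{N-1}\lesssim\sqrt\cG .
\]
Therefore
\begin{equation}\label{n2}
S_i\lesssim V_i+S_{i-1}+\cG .
\end{equation}

Now apply the operator $f\mapsto w\cdot\nabla f-f\cdot\nabla w$ to \eqref{veq}, and use \eqref{n1} and \eqref{yeq}. With $\gamma:=(\tau|\nabla\zeta|)^{-2}>0$, this gives
\[
\partial_ty+u\cdot\nabla y+\gamma y=\gamma G'+O(Xj,Xz,j,z)+R_5,\qquad \|R_5\|_{N-1}\lesssim\eta(\sqrt\cE+\sqrt\cD).
\]
Apply $X^\alpha Z^{i-1}$ and test with $X^\alpha Z^{i-1}y$. The only integration by parts is in the transport term, where $u\cdot n=0$. Treating the commutators as above, we get
\[
\frac12\frac d{dt}V_i+(\min\gamma)V_i\leq C\sqrt{V_i}\big(\sqrt{S_{i-1}}+\sqrt\cG\big)+C\cN .
\]
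Young's inequality and \eqref{n2} complete the proof.
\end{proof}

\begin{corollary}\label{growth}
If $\eta_0$ is small enough, then for $0\leq t\leq T$,
\[
\cE(t)+\int_0^t\cD\,ds\leq C_1(1+t)\Big(\cE(0)+\int_0^t\eta(\cE+\cD)\,ds\Big),
\]
with $C_1\geq1$ independent of $T$.
\end{corollary}

\begin{proof}
Let $\mathcal V:=\sum_{i=0}^N\delta^iV_i$. Since $Zv=\tau y+O(v)$, the quantity $\mathcal V$ is equivalent to $\|v\|_N^2$. For a small fixed $\delta>0$, Lemmas \ref{tangential} and \ref{transversal} give $\frac d{dt}\mathcal V+c\|j\|_N^2\leq C\cN$. By interpolation in $x$, for every $\delta'>0$,
\[
\tn j_{N-1}^2\leq\delta'\cD+C_{\delta'}\cD_0 .
\]
Together with \eqref{ED} and Young's inequality, this yields
\begin{equation}\label{g1}
\frac d{dt}\mathcal V+c\cD\leq C(\cT+\cD_0+\eta\cE).
\end{equation}

Put $\mathcal I(t):=\cE(0)+\int_0^t\eta(\cE+\cD)\,ds$, which is nondecreasing. Lemma \ref{time} gives $\cT(t)+\int_0^t\cD_0\,ds\lesssim\mathcal I(t)$. Integrating \eqref{g1}, we obtain
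\[
\|v(t)\|_N^2+\int_0^t\cD\,ds\lesssim(1+t)\mathcal I(t).
\]
Since $\frac d{dt}\tn j_{N-1}^2\lesssim\cD$, the same bound holds for $\tn{j(t)}_{N-1}^2$. The conclusion now follows from the first estimate in \eqref{ED}, after absorbing the term $\eta^2\cE$.
\end{proof}

So far we have used only (T). The next lemma is where the exceptional configurations are excluded. Put $T_0:=4\ell+1$.

\begin{lemma}\label{obs}
There is an absolute integer $m\geq3$ with the following property. Suppose that $(\Omega,w)$ is not exceptional. Let $I\subset[0,T]$ be an interval of length $T_0$, and let $J$ be the concentric interval of length one. Then
\[
\|U\|_{L^2(J\times\Omega)}\lesssim\|(j,R_0,R_1,R_2,R_3)\|_{H^m(I\times\Omega)} .
\]
\end{lemma}

\begin{proof}
Let $S$ be an open subset of $\Omega$ or of a surface in $\overline\Omega$. We write $f\sim g$ on $S$ if there is an absolute constant $a$ such that, for every $k$,
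\[
\|f-g\|_{H^k(I^*\times S)}\lesssim\|(j,R_0,R_1,R_2,R_3)\|_{H^{k+a}(I\times\Omega)} .
\]
Initially $I^*=I$. We shorten $I^*$ by $\ell$ at each end whenever Lemma \ref{lines}(b) is used. This happens at most twice, so $J\subset I^*$ throughout. The relation $\sim$ is preserved by differentiation, by taking traces, and by multiplication by fixed smooth functions. If $S$ is not mentioned, it is $\Omega$.

\emph{Step 1. The velocity is parallel to the field.} By Lemma \ref{ell}(a), $h\sim0$. The last line of \eqref{MHD2} and the boundary conditions give
\[
\curl(u\times w)\sim0,\qquad (w\cdot n)u=-(j-R_3)\times n\sim0\ \text{ on }\partial\Omega .
\]
Let $\varphi=\varphi(\xi)$ be smooth, so that $w\cdot\nabla\varphi=0$. Since $\curl(u\times w)=w\cdot\nabla u-u\cdot\nabla w-w\dv u$, we have
\[
w\cdot\nabla(u\cdot\nabla\varphi)=\curl(u\times w)\cdot\nabla\varphi\sim0 .
\]
Integration along the field lines gives $u\cdot\nabla\varphi\sim0$. The gradients of finitely many such functions span $w^\perp$ at every point. Hence, with $\sigma:=u\cdot w/|w|^2$,
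\begin{equation}\label{o1}
u\sim\sigma w,\qquad \sigma\sim0\ \text{ on }\partial\Omega .
\end{equation}

\emph{Step 2. Sound waves on the field lines.} Set $P:=-\partial_t\sigma$ and $Y:=\partial_t^2q$. The momentum and mass equations in \eqref{MHD2} give
\begin{equation}\label{o2}
\nabla q\sim Pw,\qquad \partial_tq\sim-w\cdot\nabla\sigma .
\end{equation}
Differentiating in time, we find
\begin{equation}\label{o3}
\nabla Y\sim(\partial_t^2P)w,\qquad Y\sim w\cdot\nabla P .
\end{equation}
It follows that
\begin{equation}\label{o4}
\partial_t^2P\sim|w|^{-2}(w\cdot\nabla)^2P,\qquad
\partial_t^2Y\sim w\cdot\nabla\big(|w|^{-2}w\cdot\nabla Y\big).
\end{equation}
After multiplication by $\tau^2|w|^2$, both equations have the form treated in Lemma \ref{lines}(b).

\emph{Step 3. $Y\sim0$ on a patch of a wall.} The curl of the first relation in \eqref{o2} is $\nabla P\times w\sim0$, because $\curl w=0$. Combined with \eqref{o3}, this gives
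\begin{equation}\label{o5}
\nabla P\sim|w|^{-2}Yw .
\end{equation}
Take the curl once more, and use $\nabla Y\times w\sim0$ and $\nabla|w|^2=2w\cdot\nabla w$. We obtain
\[
Y\,(w\cdot\nabla w)\times w\sim0 .
\]
On the walls $P\sim0$, so $\nabla P\times n\sim0$ there. Then \eqref{o5} gives
\[
Y\,w\times n\sim0\ \text{ on }\partial\Omega .
\]

By assumption, one of the two identities in \eqref{exc} fails at some point. If the second fails, then $Y\sim0$ on an open patch of a wall. If the first fails, then $Y\sim0$ on an open subset of $\Omega$. In that case $(Y,\partial_tY,ZY)\sim0$ on a small disc $S\times\{\zeta_0\}$. By \eqref{o4} and Lemma \ref{lines}(b), $Y\sim0$ on the tube $S\times(0,1)$, and hence again on a patch of a wall.

\emph{Step 4. Propagation.} Let $\Gamma$ be the wall containing this patch. By \eqref{o1} and \eqref{o3}, $\nabla Y\sim0$ on $\Gamma$. Since $\Gamma$ is connected, the Poincar\'e inequality gives $Y\sim0$ on all of $\Gamma$. Thus $P\sim0$ and $w\cdot\nabla P\sim0$ on $\Gamma$. Every field line meets $\Gamma$, so \eqref{o4} and Lemma \ref{lines}(b) give $P\sim0$ in $\Omega$.

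By \eqref{o2}, $\nabla q\sim0$. The mean of $q$ equals that of $R_0$, so $q\sim0$. Then \eqref{o2} gives $w\cdot\nabla\sigma\sim0$, and \eqref{o1} gives $\sigma\sim0$ and $u\sim0$. Hence $U\sim0$. Only finitely many operations were used, and each lost an absolute number of derivatives.
\end{proof}

From now on, we fix
\[
N_0:=64(m+1)\qquad\text{and}\qquad N\geq N_0 .
\]

\begin{lemma}\label{decay}
Suppose that $(\Omega,w)$ is not exceptional, and let $A\geq1$. There are $\varepsilon_A>0$ and $C_A$, independent of $T$, with the following property. If $0<\varepsilon\leq\varepsilon_A$ and $\cE(t)\leq A\varepsilon^2(1+t)$ on $[0,T]$, then
\[
\eta(t)\leq C_A\varepsilon(1+t)^{-3N/N_0}\qquad\text{on }[0,T].
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $A$. The physical energy
\[
\mathcal B:=\int_\Omega\Big(\frac12\rho|u|^2+\frac12|h|^2+\rho\int_1^\rho\frac{p(s)-p(1)}{s^2}\,ds\Big)dx
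\]
is equivalent to $\|U\|^2$. It satisfies the exact identity
\begin{equation}\label{energy}
\frac d{dt}\mathcal B=-\|j\|^2 .
\end{equation}
Let $x_i:=\varepsilon^{-2}\mathcal B(iT_0)$. Whenever $(i+1)T_0\leq T$, put $\Omega_i:=[iT_0,(i+1)T_0]\times\Omega$. Then
\[
\|j\|_{L^2(\Omega_i)}^2=\varepsilon^2(x_i-x_{i+1}),\qquad
\|U\|_{L^2(\Omega_i)}^2\lesssim\varepsilon^2x_i,\qquad
\|U\|_{H^N(\Omega_i)}^2\lesssim\varepsilon^2(1+i).
\]

The space $H^m(\Omega_i)$ is an algebra, and $m+1\leq K$. By \eqref{small}, $\|R_l\|_{H^m(\Omega_i)}\lesssim\|U\|_{H^{m+1}(\Omega_i)}^2$ for $0\leq l\leq3$. With $\theta:=(m+1)/N\leq1/64$, interpolation gives
\[
\|j\|_{H^m(\Omega_i)}\lesssim\|j\|_{L^2(\Omega_i)}^{1-\theta}\|U\|_{H^N(\Omega_i)}^\theta,\qquad
\|U\|_{H^{m+1}(\Omega_i)}\lesssim\|U\|_{L^2(\Omega_i)}^{1-\theta}\|U\|_{H^N(\Omega_i)}^\theta .
\]
Since $\mathcal B$ is nonincreasing, Lemma \ref{obs} now yields
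\begin{equation}\label{rec}
x_{i+1}\leq C(1+i)^\theta(x_i-x_{i+1})^{1-\theta}+C\varepsilon^2(1+i)^{2\theta}x_i^{2-2\theta}.
\end{equation}

Let $\beta:=1/(2\theta)=32N/N_0$. We claim that $x_i\leq B(1+i)^{-\beta}$ for a large constant $B\geq\max(1,x_0)$. Suppose that this holds for $i$ and fails for $i+1$. Then
\[
x_i-x_{i+1}\leq B\beta(1+i)^{-\beta-1}.
\]
Since $\theta-(\beta+1)(1-\theta)\leq-\beta$ and $2\theta-2\beta(1-\theta)\leq-\beta$, inequality \eqref{rec} implies
\[
2^{-\beta}B\leq C(B\beta)^{1-\theta}+C\varepsilon^2B^2 .
\]
This is false if $B$ is chosen large and then $\varepsilon_A$ small. The claim follows. By monotonicity, $\|U(t)\|\lesssim\varepsilon(1+t)^{-\beta/2}$ on $[0,T]$.

Finally, let $t\geq1$ and $I=[t-1,t]$. Since $K+1\leq3N/4$,
\[
\eta(t)\lesssim\|U\|_{H^{K+1}(I\times\Omega)}\lesssim\|U\|_{L^2(I\times\Omega)}^{1/4}\|U\|_{H^N(I\times\Omega)}^{3/4}\lesssim\varepsilon(1+t)^{-\beta/8+3/8},
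\]
and $\beta/8-3/8\geq3N/N_0$. For $t\leq1$ we simply use $\eta\leq\sqrt\cE\lesssim\varepsilon$.
\end{proof}

We can now close the estimates and remove the assumption \eqref{small}.

\begin{proposition}\label{key}
Suppose that $(\Omega,w)$ is not exceptional and $N\geq N_0$. There are $\varepsilon_0>0$ and $C_0$, independent of $T$, such that every smooth solution on $[0,T]$ with admissible data and $\varepsilon=\|(\rho_0-1,u_0,h_0)\|_{2N}\leq\varepsilon_0$ satisfies
\[
\frac12\leq\rho\leq\frac32,\qquad
\cE(t)+\int_0^t\cD\,ds\leq C_0\varepsilon^2(1+t),\qquad
\eta(t)\leq C_0\varepsilon(1+t)^{-3N/N_0}.
\]
\end{proposition}

\begin{proof}
We may assume that $\varepsilon>0$. In the equations, each time derivative costs at most two space derivatives. Hence $\cE(0)\leq C_2\varepsilon^2$ for small $\varepsilon$, with $C_2\geq1$. Set $A:=3C_1C_2$. Let $T_*$ be the largest time in $[0,T]$ such that, on $[0,T_*]$,
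\begin{equation}\label{boot}
\eta(t)\leq\eta_0,\qquad \cE(t)+\int_0^t\cD\,ds\leq A\varepsilon^2(1+t).
\end{equation}
For small $\varepsilon$, both inequalities are strict at $t=0$, so $T_*>0$.

By Lemma \ref{decay}, $\eta(t)\leq C_A\varepsilon(1+t)^{-3N/N_0}$ on $[0,T_*]$. In particular, $\eta\leq\eta_0/2$ if $\varepsilon_0$ is small. Splitting $[0,T_*]$ into unit intervals and using $N\geq N_0$, we also find
\[
\int_0^{T_*}\eta(\cE+\cD)\,ds\leq C_A'\varepsilon^3\sum_{i\geq0}(1+i)^{-2}\leq C_2\varepsilon^2
\]
if $\varepsilon_0$ is small. Corollary \ref{growth} then gives the second inequality in \eqref{boot} with $2A/3$ in place of $A$. Both inequalities have been strictly improved, so $T_*=T$ by continuity.
\end{proof}

\section{Proof of the Main Theorem}\label{sec4}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Let $U$ be the maximal smooth solution given by Lemma \ref{local}. Proposition \ref{key} applies on every interval $[0,T]$ with $T<T^*$. If $T^*$ were finite, $\tn U_N$ would stay bounded and $\rho$ would stay in $[\frac12,\frac32]$, contradicting Lemma \ref{local}. Hence $T^*=\infty$. The stated estimates follow from those for $\eta$ and $\cE$, since $\rho-1$ is a smooth function of $q$ vanishing at $q=0$.

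(ii) Assume \eqref{exc}, and let $r$ be the arc length along the field lines, measured from $\Gamma_0$. These lines are the normals to $\Gamma_0$, so $\nabla r=w/|w|$. They are also normal to the connected wall $\Gamma_1$, so $r$ equals a constant $r_1$ there. The identity
\[
0=\curl w=\nabla|w|\times\nabla r
\]
shows that $|w|$ is a function of $r$. Then $\dv w=0$ shows that $\Delta r$ is a function of $r$, say $\Delta r=d(r)$. If $k_1,k_2$ are the principal curvatures of $\Gamma_0$, suitably oriented, then
\[
d(r)=\frac{k_1}{1+rk_1}+\frac{k_2}{1+rk_2}.
\]
The values $d(0)$ and $d'(0)$ show that $k_1+k_2$ and $k_1^2+k_2^2$ are constant. Thus $\Gamma_0$ has constant principal curvatures. It is therefore a plane, a circular cylinder or a sphere, taken modulo $\Lambda$, and $\Gamma_1$ is a parallel surface.

Take any nonzero $V^0\in C_c^\infty(0,r_1)$ and the admissible datum
\[
\rho_0=1,\qquad u_0=\delta V^0(r)\nabla r,\qquad h_0=0,
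\]
with $\delta>0$ small. Let $(\rho,V)(t,r)$ be the maximal smooth solution of the one-dimensional problem
\[
\partial_t\rho+\partial_r(\rho V)+d(r)\rho V=0,\qquad
\rho(\partial_tV+V\partial_rV)+\partial_rp=0,\qquad V|_{r=0,r_1}=0,
\]
with data $(1,\delta V^0)$. For $u=V\nabla r$ and $h=0$ we have $u\times w=0$ and $j=E=0$. Hence $(\rho,u,0)$ solves \eqref{MHD}. By uniqueness and continuation, it is the maximal solution of that problem. By \eqref{energy}, its energy is constant.

In the planar case $d=0$. Extend $\rho$ evenly and $V$ oddly across the walls. This gives a nonconstant periodic solution of the one-dimensional isentropic Euler equations, of small amplitude. The condition $p''(1)+2p'(1)\neq0$ says that this system is genuinely nonlinear near $\rho=1$. By Lax's theorem \cite{Lax}, the first derivatives of such a solution become unbounded in finite time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{channel}]
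Along each field line, the functions $x_3-b_i(x')$ increase at a rate bounded away from zero. Hence (T) holds. The pair is exceptional exactly when $w$ is parallel to $(-\nabla b_i,1)$ everywhere, for $i=0,1$. In that case $\nabla b_i$ is constant, and it vanishes by periodicity. So both walls are horizontal and $w$ is vertical.
\end{proof}

\end{document}
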